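# Net-trees in $O(n\log n)$ expected time: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jahanseir and Sheehy proved that a net-tree on $n$ points of a doubling metric can be built from a random permutation in $O(n\log n)$ expected time, independently of the spread. We give a short, self-contained proof with the same net-tree parameters. Each uninserted point holds one pointer into a hierarchy of nets. Whenever the number of inserted points doubles, the pointer walks down as far as it can. One backwards-analysis argument, concerning only the distances from a single point, shows that each walk makes fewer than 28 moves in expectation.

## 1. The theorem, prior work, and what is new

Let $(P,d)$ be a metric space with $n\ge2$ points, and let $B(x,r)=\{y\in P:d(x,y)\le r\}$. The *doubling constant* $\rho$ is the least number such that every ball is covered by $\rho$ balls of half its radius. We use the usual model for this problem [6, 2]: distance evaluations, arithmetic, powers, logarithms and rounding take unit time.

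We follow the definitions of Jahanseir and Sheehy [7]. A *net-tree* in the class $\mathrm{NT}(\tau,\alpha,\beta)$ is a rooted tree whose nodes are pairs $(x,k)$ of a point and a level. The root has level $+\infty$, the leaves are the pairs $(x,-\infty)$ for $x\in P$, and the other levels are integers that increase towards the root. Every internal node has a child with the same point. The set $P_{x,k}$ of points at the leaves below $(x,k)$ satisfies the *packing* and *covering* conditions
$$B(x,\alpha\tau^k)\subseteq P_{x,k}\subseteq B(x,\beta\tau^k).$$

Given a constant $c_r$, the *relatives* of $(x,k)$ are the nodes $(y,f)$ with $d(x,y)\le c_r\tau^k$ and $f\le k$ whose parent has level greater than $k$. Starting from a tree in which all levels are present, the *compressed* form omits each node that has no sibling and only one child. The *semi-compressed* form omits such a node only if it has no relative other than itself. The root and leaves are always retained.

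**Theorem** ([7, Theorem 13]). *Fix constants $0<c_p\le c_c$ and $\tau\ge\max\{5,\,2c_c/c_p+2\}$, and let $c_r=2c_c\tau/(\tau-4)$. From a uniformly random permutation $p_1,\dots,p_n$ of $P$, one can construct a net-tree in*
$$\mathrm{NT}\Big(\tau,\ \frac{c_p(\tau-1)-2c_c}{2(\tau-1)},\ \frac{c_c\tau}{\tau-1}\Big),$$
*with its lists of relatives, in expected time $\rho^{O(1)}n\log n$.*

The further hypothesis $c_c<c_p(\tau-1)/2$ listed in [7] follows from the others. Our algorithm produces either the compressed or the semi-compressed form and uses $\rho^{O(1)}n$ space. It is correct for every permutation, uses no other randomness, and need not know $\rho$.

### Prior work

Simple constructions, such as the navigating nets of Krauthgamer and Lee [8], take time depending on the spread, the ratio of the largest to the smallest distance. The known approaches that achieve $\rho^{O(1)}n\log n$ time are the following.

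- **Har-Peled and Mendel [6]** introduced net-trees and first obtained this expected bound. They build a coarse spanner from separating rings, then a coarse tree metric, then an approximate greedy permutation, and finally the net-tree.
- **Cole and Gottlieb [3]** maintain a related hierarchy with logarithmic update time, using centroid path decompositions and biased skip lists.
- **Jahanseir and Sheehy [7]** insert points in random order and keep the uninserted points in approximate Voronoi cells. The algorithm is simple, but its point location requires fourteen lemmas and theorems. These treat four kinds of "touches" (basic, split-above, split-below and merge) through geometric "bunches" and several charging arguments.
- **Chubet, Sheehy and Sheth [2]** give a deterministic construction of the related greedy trees and approximate greedy permutations. They merge trees in linear time, using approximate finite Voronoi diagrams with lazy moves, node splitting, and a modified bucket queue.

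### What is new

The running time is not new. Our contribution is a simpler point-location method and a much shorter proof. There are no Voronoi cells, conflict lists or node deletions, and no preliminary approximation of the metric. The proof uses only balanced search trees as a black box.

Walking down through samples of doubling size is the idea behind skip lists [9] and the skip quadtrees of Eppstein, Goodrich and Sun [4]. Unlike a quadtree, however, a net hierarchy depends on the insertion order. As [7] explains, this obstructs the usual backwards analysis [10]. Lemma 4 removes the obstacle. For *every* insertion order, it bounds the walk of a point $p$ in terms of the integers $\lceil\log_\tau d(p,y)\rceil$, which do not depend on the hierarchy.

The other ingredients are familiar, and we prove them in full. The nets are built bottom-up, in the spirit of [1, 5, 7]. The graph on them is a navigating net [8]. The count in Lemma 1 and the packing calculation in Section 5 follow [7].

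### Conventions

Divide all distances and the constants $c_p,c_c,c_r$ by $c_p$. Then $2c_c\le\tau-2\le3(\tau-4)$, so
$$c_p=1\le c_c,\qquad \tau\ge5,\qquad c_r\le3\tau .$$
We use nothing else about the constants.

Doubling enters only through the *packing bound*: for $R\ge r$, a subset of a ball of radius $R$ with pairwise distances greater than $r$ has at most $\rho^{\lceil\log_2(2R/r)\rceil}$ points. Indeed, that many balls of radius at most $r/2$ cover the subset, and each contains at most one of its points.

## 2. The hierarchy

### Nets

We insert the points in the given order. Each receives a *height* $h$, which never changes. For $k\in\mathbb Z$, let $N_k$ be the set of points inserted so far that have height at least $k$. We set $h(p_1)=\infty$. Each later point $p$ receives the height
$$h(p)=\min\{k\in\mathbb Z: d(p,N_k)\le\tau^k\}-1,$$
where the sets $N_k$ are taken just before $p$ is inserted. The minimum exists because $p_1$ lies in every $N_k$ and $p$ is at positive distance from all inserted points. This rule directly preserves two properties.

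- **(N1)** Distinct points of $N_k$ are more than $\tau^k$ apart.
- **(N2)** Every point of $N_{k-1}$ is within $\tau^k$ of some point of $N_k$.

A *node* is a pair $(x,k)$ with $x\in N_k$. Its *parent* is $(y,k+1)$, where $y$ is the point of the current set $N_{k+1}$ nearest to $x$, with ties broken by index. Thus $y=x$ unless $k=h(x)$.

For an inserted point $y$, define its level-$k$ ancestor $a_k(y)\in N_k$ as follows. It is $y$ for $k\le h(y)$. For larger $k$, it is the point of the parent of $(a_{k-1}(y),k-1)$. By (N2),
$$d(y,a_k(y))\le\sum_{i\le k}\tau^i=\frac{\tau}{\tau-1}\,\tau^k\le\frac54\,\tau^k. \tag{1}$$

### Arcs

For any $x\in P$, inserted or not, put
$$L(x,k)=N_{k-1}\cap B(x,3\tau^{k+1}).$$
By (N1) and the packing bound, $|L(x,k)|\le\rho^{O(1)}$.

Draw an *arc* from each node $(x,k)$ to $(y,k-1)$ for every $y\in L(x,k)\setminus\{x\}$. For such an arc we also have $x\in L(y,k)$. So both in-degrees and out-degrees are $\rho^{O(1)}$. Since heights never change, arcs never disappear.

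**Lemma 1.** *There are at most $\rho^{O(1)}n$ arcs.*

*Proof.* Suppose an arc from level $k$ to level $k-1$ joins nodes of the points $x$ and $y$, named so that $h(x)\le h(y)$. Both points lie in $N_{k-1}$, so $\tau^{k-1}<d(x,y)\le3\tau^{k+1}$. This leaves at most three values of $k$, and hence at most six arcs, for the pair $\{x,y\}$. Moreover $k\le h(x)+1<\infty$, so $y\in L(x,h(x)+1)$. Thus each $x$ accounts for $\rho^{O(1)}$ pairs. ∎

### Storage

Let $t=\lceil\log_\tau\max_{y\in P}d(p_1,y)\rceil$, and call $(p_1,t)$ the *start node*. We store only the start node and the endpoints of arcs. They are kept in one balanced search tree, ordered by the index of the point and then by level. Each stored node holds its incoming and outgoing arcs. It also holds a *down pointer* to the next lower stored node of the same point, if there is one.

Each of the following *basic operations* takes time $\rho^{O(1)}\log n$.

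- **List $L(x,k)$ for a node $(x,k)$, stored or not.** The list consists of $x$ and the points reached by the outgoing arcs, if any.
- **Find the parent of a node $(x,k)$.** If $k<h(x)$, it is $(x,k+1)$. Otherwise, by (N2), it is the nearest node with an arc to $(x,k)$.
- **Add an arc.** Store its endpoints if they are new, and update the down pointers using their neighbors in the search tree.

## 3. The algorithm

Say that a node $(x,k)$ is *near* an uninserted point $p$ if $d(p,x)\le2\tau^k$. We need two facts.

- **(F1)** The parent of a node near $p$ is near $p$. This holds because $2\tau^k+\tau^{k+1}\le2\tau^{k+1}$.
- **(F2)** If $y$ is inserted and $d(p,y)\le3\tau^{k-1}$, then $(a_k(y),k)$ is near $p$. This follows from (1), because $\frac35+\frac54<2$.

Every uninserted point $p$ holds a *finger*, which is a pointer to a stored node near $p$.

> **Descend$(p)$.** While an outgoing arc or the down pointer of the finger's node leads to a node near $p$, move the finger to any such node.
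>
> **Construction.** Insert $p_1$ and place all fingers at the start node. Then, in rounds $j=1,\dots,n-1$:
>
> 1. If $j\in\{1,2,4,8,\dots\}$, run Descend$(p_i)$ for every $i>j$. Otherwise run only Descend$(p_{j+1})$.
> 2. Insert $p_{j+1}$ as described in Lemma 3.

Every move lowers the finger's level. Descend only follows pointers and does not use the search tree. So each move, and the final unsuccessful scan, takes time $\rho^{O(1)}$.

**Lemma 2.** *If Descend$(p)$ stops at $(q,\ell)$, then every node near $p$ below level $\ell$ is an unstored node of the point $q$.*

*Proof.* Take a counterexample $(x,k)$ with $k<\ell$ as large as possible. Its ancestors at levels strictly between $k$ and $\ell$ are near $p$ by (F1). By maximality, they are unstored nodes of $q$. Hence $q$ has no stored node strictly between levels $k$ and $\ell$. Also $(q,k+1)$ is near $p$, since it is either one of these ancestors or $(q,\ell)$ itself.

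If $x=q$, then $(x,k)$ is stored, because it is a counterexample. The down pointer of $(q,\ell)$ leads to it.

If $x\ne q$, then $d(q,x)\le2\tau^{k+1}+2\tau^k\le3\tau^{k+2}$, so there is an arc from $(q,k+1)$ to $(x,k)$. Then $(q,k+1)$ is stored, which forces $k+1=\ell$.

In both cases the finger could move to $(x,k)$, a contradiction. ∎

**Lemma 3.** *Immediately after Descend$(p)$, the point $p$ can be inserted in time $\rho^{O(1)}(A+1)\log n$, where $A$ is the number of new arcs.*

*Proof.* All nets, ancestors and lists in this proof are those before the insertion. Let the finger be at $(q,\ell)$, and let $s=\lceil\log_\tau(d(p,q)/2)\rceil\le\ell$. Then $(q,s)$ is the lowest node of $q$ near $p$. By Lemma 2, no node below level $s$ is near $p$. By (F2), any point of $L(p,k)$ gives a node near $p$ at level $k+2$. Therefore $L(p,k)=\emptyset$ for $k<s-2$.

For $k\ge s-2$, let $x=a_{k+2}(q)$. The node $(x,k+2)$ is near $p$ by (F1). If $z\in L(p,k)$ and $y=a_k(z)$, then $d(z,y)\le\tau^k$ by (N2), and
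$$d(x,y)\le d(x,p)+d(p,z)+d(z,y)\le2\tau^{k+2}+3\tau^{k+1}+\tau^k\le3\tau^{k+2}.$$
It follows that
$$L(p,k)\subseteq\bigcup_{y\in L(x,k+1)}L(y,k).$$
So we can compute $L(p,k)$ for $k=s-2,s-1,s,\dots$ in turn, starting with $x=q$ and moving to the parent each time. Each list costs $\rho^{O(1)}$ basic operations.

Stop at the first $k$ for which $L(p,k)$ contains a point of $N_k$ within $\tau^k$ of $p$. Since $N_k\cap B(p,\tau^k)\subseteq L(p,k)$ for every $k$, the stopping level is $h(p)+1$. The computed lists now give all the new arcs, which we add:

- $(p,k)\to(z,k-1)$, for $k\le h(p)$ and $z\in L(p,k)$;
- $(z,k)\to(p,k-1)$, for $k\le h(p)+1$ and $z\in L(p,k)\cap N_k$.

For $s\le k\le h(p)$, the list $L(p,k)$ contains $a_k(q)$ by (F1), so it yields a new arc. Hence at most $A+3$ lists are computed. ∎

By Lemmas 1 and 3, all insertions together take time $\rho^{O(1)}n\log n$, for every permutation. It remains to bound the descents and to read off the tree.

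## 4. Descents are short

Fix an uninserted point $p$. The *scale* of a point $y\ne p$ is
$$\sigma(y)=\lceil\log_\tau d(p,y)\rceil .$$
A scale is *occupied* if it is the scale of an inserted point.

**Lemma 4.** *The following hold for every insertion order.*

*(a) When Descend$(p)$ stops at level $\ell$, at most two occupied scales are less than $\ell$.*

*(b) If Descend$(p)$ starts at level $\ell$, and $M$ occupied scales are less than $\ell$, then it makes at most $5M+3$ moves.*

*Proof.* (a) Otherwise there are inserted points $y,z$ with $m=\sigma(y)<\ell$ and $\sigma(z)\le m-2$. Then
$$d(y,z)>\tau^{m-1}-\tau^{m-2}\ge4\tau^{m-2},$$
so $a_{m-2}(y)\ne a_{m-2}(z)$ by (1).

Let $x=a_{m-1}(z)$. The node $(x,m-1)$ is near $p$ by (F2). Since $y$ and $z$ are within $\tau^m$ of $p$, both $a_{m-2}(y)$ and $a_{m-2}(z)$ are within
$$2\tau^{m-1}+\tau^m+\tfrac54\tau^{m-2}\le3\tau^m$$
of $x$. Thus $L(x,m-1)$ has at least two points, so $(x,m-1)$ has an outgoing arc and is stored. This contradicts Lemma 2.

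(b) Suppose a move reaches $(x,k)$. This node is stored and lies below the start node, so an arc joins it to a node of some point $y\ne x$. Whatever the direction of the arc, we have $x,y\in N_{k-1}$ and
$$\tau^{k-1}<d(x,y)\le3\tau^{k+2}.$$
Let $w$ be whichever of $x,y$ is farther from $p$. Then
$$\tau^{k-2}<\tfrac12\tau^{k-1}<d(p,w)\le2\tau^k+3\tau^{k+2}\le\tau^{k+3}.$$
So one of the five scales $k-1,\dots,k+3$ is occupied.

The moves reach distinct levels below $\ell$, so at most three of them have $k\ge\ell-3$. Charge every other move to an occupied scale in $\{k-1,\dots,k+3\}$. That scale is less than $\ell$, and it is charged at most five times. ∎

The next lemma is the only use of randomness.

**Lemma 5.** *Each call to Descend makes fewer than $28$ moves in expectation.*

*Proof.* The schedule of calls, as pairs of a point index and a round, does not depend on the permutation. In round 1 only the start node is stored, so there are no moves.

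Consider the call for $p=p_i$ in a round $j'$ with $1<j'<i$. The previous call for $p$ was in round $j$, the largest power of two less than $j'$. Thus $j'\le2j$. Let $\ell$ be the level at which that call stopped, and let $S=\{\sigma(p_1),\dots,\sigma(p_j)\}$. By Lemma 4(a), at most two elements of $S$ are less than $\ell$.

Call an index $u$ with $j<u\le j'$ *low* if $\sigma(p_u)\notin S$ and at most two elements of $S$ are less than $\sigma(p_u)$. Every newly occupied scale less than $\ell$ comes from a low index. So the number $M$ of occupied scales less than $\ell$ in round $j'$ satisfies
$$M\le2+\#\{\text{low indices}\}.$$

Fix $u$, and condition only on the point $p$ and the unordered set $Q=\{p_1,\dots,p_j,p_u\}$. Then $p_u$ is uniformly distributed in $Q$. If $u$ is low, then $\sigma(p_u)$ is one of the three smallest distinct scales in $Q$, and no other point of $Q$ has that scale. At most three points of $Q$ fit this description. Hence $\Pr[u\text{ is low}]\le3/(j+1)$, and
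$$\mathbb E[M]\le2+\frac{3(j'-j)}{j+1}<5 .$$
By Lemma 4(b), the expected number of moves is less than $5\cdot5+3=28$. ∎

Each point takes part in at most $\log_2n+2$ calls. So all descents together take expected time $\rho^{O(1)}n\log n$.

## 5. Reading off the net-tree

After the last insertion, consider all nodes, stored or not, with the parent relation of Section 2. Put a leaf $(x,-\infty)$ below the nodes of each point $x$, and put the root $(p_1,+\infty)$ above the nodes of $p_1$. In this uncompressed tree,
$$P_{x,k}=\{y\in P:a_k(y)=x\}.$$
Compression does not change this set for a retained node.

**Covering.** By (1), $P_{x,k}\subseteq B\big(x,\frac{\tau}{\tau-1}\tau^k\big)$.

**Packing.** Let $y\notin P_{x,k}$, and put $u=a_{k-1}(y)$ and $v=a_k(y)\ne x$. Since $v$ is a nearest point of $N_k$ to $u$, property (N1) gives
$$\tau^k<d(x,v)\le d(x,u)+d(u,v)\le2\,d(x,u).$$
Together with (1), this yields
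$$d(x,y)\ge d(x,u)-d(u,y)>\Big(\frac12-\frac1{\tau-1}\Big)\tau^k .$$
Since $c_p=1\le c_c$, these covering and packing bounds imply those of the theorem.

**Retained nodes.** In the uncompressed tree, the points of the children, siblings and relatives of $(x,k)$ all lie in $N_{k-1}$. Their distances from $x$ are at most $\tau^k$, $2\tau^{k+1}$ and $c_r\tau^k\le3\tau^{k+1}$, respectively. So they all lie in $L(x,k)$. An unstored node has $L(x,k)=\{x\}$, and is therefore omitted from both the compressed and the semi-compressed form. For a stored node, $\rho^{O(1)}$ basic operations find its children, siblings and relatives, and so decide whether it is retained. Put the retained nodes, including the leaves and the root, in a search tree ordered as before.

**Edges.** For $x\ne p_1$, the node $(x,h(x))$ has a sibling, namely the node at the same level that carries its parent's point. So both $(x,h(x))$ and its parent are retained, and we join them. Every other retained non-root node is joined to the next higher retained node of the same point. In particular, every internal node has a child with the same point.

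**Relatives.** By this description of the edges, a retained node $(x,k)$ with $k$ finite has exactly one relative for each point
$$y\in N_k\cap B(x,c_r\tau^k)\subseteq L(x,k).$$
That relative is the highest retained node of $y$ at level at most $k$, and one search finds it. A leaf is its own only relative.

By Lemma 1 there are $\rho^{O(1)}n$ stored nodes, so the output is produced in time $\rho^{O(1)}n\log n$. The insertions take the same time by Lemmas 1 and 3, and the descents take the same expected time by Lemma 5. The stored nodes, arcs, fingers and output occupy $\rho^{O(1)}n$ space. This proves the theorem. ∎
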